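# A short proof of the bumpy metrics theorem for geodesic nets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Staffa proved that for a generic $C^k$ Riemannian metric, $3\le k\le\infty$, all embedded stationary geodesic nets are nondegenerate. We give a short proof from the dependence of ODE solutions on parameters, Sard's theorem for real-valued functions, and the second variation formula. It treats all dimensions, all graphs and all $2\le k\le\infty$ at once, and uses no Banach manifolds or Fredholm theory. Staffa's structure theorem is not needed, but we recover it at the end with one more derivative.

## 1. Statement and background

### Definitions

Let $M$ be a smooth $n$-manifold without boundary, not necessarily compact. Let $\mathcal M^k$ be the space of $C^k$ Riemannian metrics on $M$ with the compact-open $C^k$ topology. It is a metrizable Baire space in which smooth metrics are dense.

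Let $\Gamma$ be a finite multigraph without isolated vertices, with edge set $\mathscr E$ and positive integer weights $m_E$. Identify each edge with $[0,1]$. An *end* is a pair $e=(E,i)$ with $i\in\{0,1\}$, and its signed weight is $\mu_e=(-1)^{i+1}m_E$. We write $e\to v$ if $e$ is attached to the vertex $v$.

A *net* is a continuous map $f:\Gamma\to M$ that is a $C^2$ immersion on each edge. It is *embedded* if it is injective. A *field* along $f$ is a vector field that is continuous on $\Gamma$ and $C^2$ on each edge.

Fix a metric $g$. On each edge, $T$ is the unit tangent, a prime denotes $\nabla_T$, and $\perp$ denotes the component normal to $T$. We write $\int_f u=\sum_E m_E\int_E u\,d\ell_g$.

The net is *stationary* if it is a critical point of the length $\int_f1$. We always give the edges of a stationary net constant speed; this does not affect any of the notions below. By the first variation formula, stationarity means that the edges are geodesics and

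$$\sum_{e\to v}\mu_e\,T(e)=0\qquad\text{at every vertex }v. \tag{1}$$

Add up the classical second variation formulas of the edges of a stationary net. The terms involving the accelerations of the vertices cancel by (1). One integration by parts then gives

$$
\begin{aligned}
\operatorname{Hess}(Y,X)&=\int_f\Big(\langle Y'^{\perp},X'^{\perp}\rangle-\langle R(Y,T)T,X\rangle\Big)\\
&=-\int_f\big\langle Y''+R(Y,T)T,\;X^\perp\big\rangle+\sum_v\langle B_vY,X(v)\rangle ,
\end{aligned}\tag{2}
$$

where $B_vY=\sum_{e\to v}\mu_e\,Y'(e)^\perp$.

A field $J$ is *Jacobi* if $\operatorname{Hess}(Y,J)=0$ for all fields $Y$. The net is *nondegenerate* if every Jacobi field is tangential, that is, $J^\perp=0$. (Tangential fields are called "parallel" in [St].)

**Theorem 1.** *Let $2\le k\le\infty$. For all $g$ in a residual subset of $\mathcal M^k$, and for every $\Gamma$, the following hold.*

*(a) Every embedded stationary net is nondegenerate.*

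*(b) Every Jacobi field $J$ along any stationary net $f$, embedded or not, satisfies*

$$\int_f dh(J^\perp)=0\qquad\text{for all }h\in C^1(M). \tag{3}$$

### Previous results

The bumpy metrics theorem is due to Abraham [Ab] and Anosov [An] for closed geodesics, and to White [W1, W2] for minimal submanifolds.

Staffa [St, Theorem 0.3] proved Theorem 1(a) for $k\ge3$ and *good* graphs. These are single loops and connected graphs whose vertices all have degree at least three. His proof builds a Banach manifold of unparametrized nets and shows that the Jacobi operator is Fredholm of index zero. It then proves a structure theorem for the space of pairs (metric, stationary net) and applies the Sard–Smale theorem. The case of a loop is quoted from [W1], and $k=\infty$ needs a further argument.

Independently, Chodosh and Mantoulidis [CM, §5] treated closed surfaces. They subdivide the edges to obtain a finite-dimensional model of the nets. They too prove a structure theorem over the Banach manifold of $C^k$ metrics, and pass to $k=\infty$ separately. They also prove a version with length constraints, which is not considered here. Liokumovich and Staffa [LS, §2] remark that finite-dimensional models give a more elementary proof that nondegenerate nets persist under perturbation. I know of no other proofs of the theorem for nets.

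### What is new

The main contribution is the proof. We never show that stationary nets form a manifold, and we verify no transversality condition. There are two steps.

1. For a generic metric, every stationary net can be continued *to first order* along $e^{2sh}g$, for each $h$ in a countable dense set. This is a general fact about finite systems of equations, however redundant or singular.
2. Pairing this first-order continuation with a Jacobi field gives (3).

Since redundant equations and symmetries do no harm, one global system of equations per graph is enough. No subdivision or charts on a space of nets are needed, and neither loops nor $k=\infty$ are special cases. Part (b) and the case $k=2$ come at no extra cost.

Some ingredients are borrowed. Conformal perturbations and the final test function come from [W1], as they do in [St]. Lemma 2 is a one-parameter relative of Mather's refinement of Thom's transversality lemma [Ma] (see also [Ic]), and I claim no novelty for it. The principle in step 1 is familiar in algebraic geometry, for example from [Cl].

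Section 2 contains the whole proof of Theorem 1.

## 2. Proof of Theorem 1

### The equations

Fix $\Gamma$ and a smooth embedding $\iota:M\to\mathbb R^N$. It serves only to let us add points and tangent vectors as elements of $\mathbb R^N$.

Let $Z=(TM\setminus0)^{\mathscr E}$, a finite-dimensional manifold. For $g\in\mathcal M^k$ and $z\in Z$, let $\gamma$ be the collection of $g$-geodesics, one for each edge $E$, with initial velocities $z_E$. Let $T$ denote their $g$-unit tangents. Let $\mathcal D\subset\mathcal M^k\times Z$ be the set where all these geodesics exist on $[0,1]$.

Define $F:\mathcal D\to\mathbb R^q$ by listing, for each vertex with ends $e_1,\dots,e_r$, the $r$ vectors

$$\gamma(e_2)-\gamma(e_1),\quad\dots,\quad\gamma(e_r)-\gamma(e_1),\quad\sum_{j=1}^r\mu_{e_j}T(e_j). \tag{4}$$

The zeros of $F(g,\cdot)$ are exactly the $g$-stationary nets on $\Gamma$.

For $h\in C_c^\infty(M)$ put

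$$g_s=e^{2sh}g,\qquad \partial_hF(g,z)=\frac{d}{ds}\Big|_{s=0}F(g_s,z).$$

In terms of the connection, norm and gradient of $g$, the geodesic equation of $g_s$ is

$$\nabla_{\dot\gamma}\dot\gamma=s\big(|\dot\gamma|^2\,\nabla h-2\,dh(\dot\gamma)\,\dot\gamma\big). \tag{5}$$

Since $k\ge2$, this equation, written in coordinates, is $C^1$ in $(s,\gamma,\dot\gamma)$ and depends continuously on $g$ in the local $C^1$ topology. The standard theorems on dependence on parameters [Ha, Ch. V], applied to (5) and its variational equation, give the following.

- The set $\mathcal D$ is open.
- The map $(s,z)\mapsto F(g_s,z)$ is $C^1$, and it is smooth if $g$ is smooth.
- The maps $F$, $D_zF$ and $\partial_hF$ are continuous on $\mathcal D$.

### Generically, every solution continues to first order

**Lemma 2.** *Let $U\subset\mathbb R\times Z$ be open and let $\Phi:U\to\mathbb R^q$ be smooth. For almost every $s$, every zero $(s,z)$ of $\Phi$ satisfies $\partial_s\Phi(s,z)\in\operatorname{Im}D_z\Phi(s,z)$.*

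*Proof.* For $I\subset\{1,\dots,q\}$, let $S_I\subset U$ be the set where the components $\Phi_i$, $i\in I$, vanish and have linearly independent differentials. In particular $S_\emptyset=U$. Each $S_I$ is a smooth submanifold. By Sard's theorem, almost every $s$ is a regular value of all the finitely many projections $S_I\to\mathbb R$.

Take such an $s$ and a zero $p=(s,z)$. Choose $I$ so that $(d\Phi_i(p))_{i\in I}$ is a basis of the span of $d\Phi_1(p),\dots,d\Phi_q(p)$. Then $p\in S_I$ and $T_pS_I=\ker d\Phi(p)$. Since $s$ is a regular value, this space contains a vector of the form $(1,w)$. Thus $\partial_s\Phi+D_z\Phi(w)=0$ at $p$. ∎

**Lemma 3.** *For each $h\in C_c^\infty(M)$, the set*

$$\mathcal B(\Gamma,h)=\{g:\ \text{for some }z,\ \ F(g,z)=0\ \text{ and }\ \partial_hF(g,z)\notin\operatorname{Im}D_zF(g,z)\}$$

*is meagre in $\mathcal M^k$.*

*Proof.* This set is the projection to $\mathcal M^k$ of

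$$C=\{(g,z,\lambda)\in\mathcal D\times\mathbb R^q:\ F=0,\ \ \lambda\cdot D_zF=0,\ \ \lambda\cdot\partial_hF=1\}.$$

The set $C$ is closed in an open subset of the metrizable space $\mathcal M^k\times Z\times\mathbb R^q$, and $Z\times\mathbb R^q$ is $\sigma$-compact. So $C$ is a countable union of closed sets, each contained in $\mathcal M^k\times(\text{a compact set})$. Projection along a compact factor is a closed map. Hence $\mathcal B(\Gamma,h)$ is a countable union of closed sets.

It remains to show that $\mathcal B(\Gamma,h)$ has empty interior. A nonempty open subset of $\mathcal M^k$ contains a smooth metric $g$, and it contains $g_s$ for all small $s$. Apply Lemma 2 to $\Phi(s,z)=F(g_s,z)$. Since $\partial_s\Phi(s,z)=\partial_hF(g_s,z)$, we get $g_s\notin\mathcal B(\Gamma,h)$ for almost every $s$. ∎

### What a first-order continuation gives

Let $(g,z)$ be a zero of $F$, with net $f$. Let $h\in C_c^\infty(M)$ and $w\in T_zZ$. Choose a smooth path $z(s)$ with $z(0)=z$ and initial velocity $w$. Let $\gamma_s$ be the $g_s$-geodesics with initial data $z(s)$, and put $Y=\partial_s\gamma_s|_{s=0}$ on each edge. The variational equation of (5), divided by the constant $|\dot\gamma|^2$, is

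$$Y''+R(Y,T)T=\nabla h-2\,dh(T)\,T. \tag{6}$$

In particular, $Y$ is $C^2$ on each edge.

**Lemma 4.** *We have $\partial_hF+D_zF(w)=0$ if and only if $Y$ is continuous on $\Gamma$ and $B_vY=0$ for all $v$. In that case $\int_f dh(J^\perp)=0$ for every Jacobi field $J$.*

*Proof.* Differentiate (4) along $(g_s,z(s))$ at $s=0$. The first $r-1$ entries give $Y(e_j)-Y(e_1)$. These vanish exactly when $Y$ is continuous at the vertex $v$. Suppose they do.

The $g_s$-unit tangent is $e^{-sh(\gamma_s)}\dot\gamma_s/|\dot\gamma_s|_g$. Its $g$-covariant $s$-derivative at $s=0$ is $Y'^\perp-hT$. Its ordinary derivative in $\mathbb R^N$ is therefore $Y'^\perp-hT+\beta(Y,T)$, where $\beta=\nabla d\iota$ is bilinear. So the last entry of (4) has derivative

$$B_vY-h(f(v))\sum_{e\to v}\mu_eT(e)+\beta\Big(Y(v),\sum_{e\to v}\mu_eT(e)\Big).$$

By (1), this equals $B_vY$. This proves the equivalence.

If these conditions hold, then $Y$ is a field along $f$, and (2) and (6) give

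$$0=\operatorname{Hess}(Y,J)=-\int_f dh(J^\perp).\qquad∎$$

### Conclusion

Choose a countable set $\mathcal H\subset C_c^\infty(M)$ that is dense in $C^1(M)$ for the compact-open $C^1$ topology. There are countably many weighted graphs. By Lemma 3, the set

$$\mathcal R=\mathcal M^k\setminus\bigcup_{\Gamma}\bigcup_{h\in\mathcal H}\mathcal B(\Gamma,h)$$

is residual. Let $g\in\mathcal R$, let $f$ be a $g$-stationary net, and let $J$ be a Jacobi field along $f$.

For each $h\in\mathcal H$, the definition of $\mathcal R$ provides $w$ with $\partial_hF+D_zF(w)=0$. Lemma 4 gives (3) for $h\in\mathcal H$, and density gives it for all $h\in C^1(M)$. This proves (b).

Now let $f$ be embedded, and suppose that $J^\perp\not\equiv0$. Then $J^\perp(t_0)\ne0$ at an interior point $t_0$ of some edge. In a small neighbourhood $V$ of $f(t_0)$, the image of $f$ is a single arc, which is the $x^1$-axis in suitable $C^1$ coordinates. One of the functions $u=\pm x^j$, $j\ge2$, satisfies $du(J^\perp(t_0))>0$. Shrink $V$ so that $du(J^\perp)>0$ on $f^{-1}(V)$.

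Take $h=\chi u$, where $0\le\chi\in C_c^\infty(V)$ and $\chi(f(t_0))>0$. Since $u$ vanishes on the arc,

$$\int_f dh(J^\perp)=\int_f\chi\,du(J^\perp)>0.$$

This contradicts (3) and proves (a). ∎

## 3. Complements

Nothing in this section is needed for Theorem 1.

### Variants

*Whitney topology.* Closed sets remain closed in the finer Whitney topology. Smooth metrics are still dense, and $s\mapsto g_s$ is still continuous because $h$ has compact support. So Theorem 1 holds in this topology too.

*Conformal classes.* All our perturbations are conformal. So the same proof works within $\{e^{2u}g_0:u\in C^k(M)\}$ for any smooth metric $g_0$.

*Nets with crossings.* In (a) it suffices that every edge have an interior point $t$ with $f^{-1}(f(t))=\{t\}$. Such points form an open set, on which the test function argument gives $J^\perp=0$. On each edge $J^\perp$ solves a linear second-order ODE, so it vanishes identically.

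### Two facts about the zeros of $F$

**(i)** *Embeddedness is an open condition on $F^{-1}(0)$.* By uniqueness of geodesics, the edges of an embedded stationary net leave each vertex in distinct directions. An injective net with this property stays injective under $C^1$-small perturbations.

**(ii)** *At a zero of $F$, the map $w\mapsto Y$ (with $h=0$) identifies $K=\ker D_zF$ with the space of Jacobi fields $J$ for which $\langle J,T\rangle$ is affine on each edge.* Indeed, $w\mapsto Y$ is a bijection from $T_zZ$ onto the edgewise solutions of $Y''+R(Y,T)T=0$. The tangential part of this equation is $\langle Y,T\rangle''=0$. By (2), its normal part and the vertex conditions in Lemma 4 together say that $Y$ is a Jacobi field.

Every Jacobi field differs from an element of $K$ by a tangential field: on each edge, replace $\langle J,T\rangle$ by the affine function with the same end values.

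It follows that the metrics with a degenerate embedded stationary net on $\Gamma$ form the projection of the locally closed set

$$\{(g,z,w):\ F=0,\ \ D_zF(w)=0,\ \ \text{the net is embedded},\ \ Y^\perp\not\equiv0\}.$$

As in Lemma 3, this projection is a countable union of closed sets. So the set of bumpy metrics is itself a dense $G_\delta$.

### The structure theorem

Let $M$ be closed, let $2\le k<\infty$, and let $\Gamma$ be good. Let $\mathcal S$ be the space of pairs $(g,[f])$, where $f$ is an embedded $g$-stationary net on $\Gamma$, taken up to reparametrization of the edges. For a loop we divide by all reparametrizations of the circle, as in [W1]. The next result is [St, Theorem 0.2], with $C^{k-1}$ in place of $C^{k-2}$.

**Theorem 5.** *The space $\mathcal S$ is a $C^{k-1}$ Banach manifold. The projection $\Pi:\mathcal S\to\mathcal M^k$ is Fredholm of index $0$. Its derivative at $(g,[f])$ is an isomorphism if and only if $f$ is nondegenerate.*

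*Proof.* The evaluation map $(g,x)\mapsto j^1g(x)$ is $C^{k-1}$. So the geodesic spray is a $C^{k-1}$ vector field on $\mathcal M^k\times TM$, and its flow is $C^{k-1}$ [La, Ch. IV].

Suppose first that all degrees are at least three. Constant-speed parametrization identifies $\mathcal S$ with the set of embedded zeros of $F$, which is open in $F^{-1}(0)$ by (i). Near such a zero $(g,z)$, with net $f$, define $G$ by (4), using a chart at each point $f(v)$ in place of $\iota$. Then $G$ is $C^{k-1}$ and has the same zeros as $F$. Lemma 4 and (ii) hold for $G$ with the same proofs. We use two properties.

- The target of $G$ has dimension $2n|\mathscr E|=\dim Z$. Hence $\dim\operatorname{coker}D_zG=\dim K$.
- The only tangential element of $K$ is $0$. Among three distinct directions at a vertex, two are not collinear. So a tangential field vanishes at all vertices, and an affine function vanishing at both ends of an edge is zero.

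In particular, $f$ is nondegenerate if and only if $K=0$.

Consider the linear maps

$$P:C^\infty(M)\to\operatorname{coker}D_zG,\qquad Ph=[\partial_hG],$$

$$A:C^\infty(M)\to K^*,\qquad (Ah)(J)=\int_f dh(J^\perp).$$

By density and the test function argument of Section 2, an element of $K$ annihilated by every $Ah$ is tangential, hence zero. So $A$ is onto. By Lemma 4, $\ker P\subset\ker A$. Therefore

$$\operatorname{rank}P\ge\operatorname{rank}A=\dim K=\dim\operatorname{coker}D_zG.$$

Thus $P$ is onto, and so is $DG$. By the implicit function theorem, $\mathcal S$ is a $C^{k-1}$ submanifold of $\mathcal M^k\times Z$ of codimension $\dim Z$.

The projection $T_g\mathcal M^k\times T_zZ\to T_g\mathcal M^k$ has index $\dim Z$. The map $D\Pi$ is its restriction to a closed subspace of that codimension, so $D\Pi$ has index $0$. Its kernel is $0\times K$. This proves the theorem in this case.

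For a loop, choose the chart centred at $f(v)$ and orthonormal there, with $T=\partial_n$. Each nearby closed geodesic crosses $\{x^n=0\}$ exactly once near $f(v)$. Restrict $Z$ to vectors based on this hypersurface, and delete the $n$th component of the last entry of (4).

The deletion does not change the nearby zeros, since a unit vector near $\partial_n$ at a given point is determined by its other components. It does not affect Lemma 4, since $B_vY\perp T$. There are now $2n-1$ equations and $2n-1$ unknowns, and $K$ is the space of normal Jacobi fields. Both properties above hold, so the same argument gives a local $C^{k-1}$ model of $\mathcal S$ with the stated properties.

Two such models differ by following the geodesic from one transversal to another, and possibly reversing it. This change is $C^{k-1}$ by the implicit function theorem. ∎
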